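\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{An elementary proof of the Wasserstein bound between a hyperuniform
point process and its mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Butez, Dallaporta and Garc\'ia-Zelada
which bounds the $p$-Wasserstein distance between a random measure and its mean
in terms of the $p$-th centered moments of the masses of cubes. It covers every
dimension and every $p\geq 1$, keeps the dependence on the density bounds, and
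gives an explicit constant. The mean is first replaced by a constant background,
after which the transport is made of piecewise affine maps. The only result from
optimal transport that is used without proof is the triangle inequality.
\end{abstract}

\section{Introduction}

The cost of transporting random points to their mean has been studied since the
work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. For $N$ independent uniform
points in a square of area $N$, a typical point has to travel a distance of order
$\sqrt{\log N}$, while for a lattice this distance stays bounded. Hyperuniform
point processes have smaller number fluctuations than independent points, and
one may ask how small these fluctuations must be for the lattice behavior to
appear.

Butez, Dallaporta and Garc\'ia-Zelada \cite{BDG} gave a sufficient condition
which applies to general random measures, in any dimension and for any $p\geq1$.
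Their proof, close to that of Prod'homme \cite{Pro} for the Ginibre ensemble,
reweights the mean measure on finer and finer dyadic cubes. In each cube, two
successive reweightings are compared by an estimate of Goldman and Trevisan
\cite[Lemma 3.4]{GT}, which is proved there with the Benamou--Brenier formula and
Calder\'on--Zygmund theory for a Neumann problem. That estimate needs a lower bound
on the density, so every cube also comes with a bad event which is treated
separately.

In this paper we prove the same theorem without this analytic input and without
the bad events attached to the cubes. The construction of \cite{AKT} cuts a box
in two and slides the separating wall until each side has the right mass. There
are two obstacles to using it here: the mean measure is not uniform, and the
displacement of the wall has the random mass of the box in its denominator. We
remove both at once, before any subdivision is made. If $\mu$ and $\nu$ have the
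same mass and the density of $\nu$ lies between $a$ and $A$, the triangle
inequality alone gives
\[
W_p(\mu,\nu)\leq p\,(2A/a)^{1-1/p}\;W_p(\mu-\nu+2A\lambda,\;2A\lambda),
\]
where $\lambda$ is the Lebesgue measure. On the right, the target is uniform and
the source dominates $A\lambda$, so no box is ever short of mass.

Section \ref{sec:background} fixes the notation and Section \ref{sec:results}
states the theorem. Section \ref{sec:comments} compares the argument with earlier
ones and gives the origin of its ingredients. The complete proof is in Section
\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Random measures}

For a real number $N\geq1$ we set $L=N^{1/d}$ and $Q_N=[0,L]^d$. We write
$\lambda$ for the Lebesgue measure on $Q_N$ and $|B|=\lambda(B)$. A box is a
product of intervals, and $u_B$ is the uniform probability measure on the box $B$.
Measures are finite and non-negative unless they are called signed. The mean of a
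random measure $\mu$ is the measure $\E[\mu]:B\mapsto\E[\mu(B)]$. For a real random
variable $X$ we write $\|X\|_p=\E[|X|^p]^{1/p}$.

\subsection{Wasserstein distance}

Let $p\geq1$. For two measures $\mu,\nu$ on $Q_N$ with the same mass,
$W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\,\mathrm d\Pi(x,y)$ over the
measures $\Pi$ with marginals $\mu$ and $\nu$. Its $p$-th root $W_p$ satisfies the
triangle inequality \cite[Theorem 7.3]{Vil}. Two more facts are immediate from the
definition. Since couplings can be added, for $c_i\geq0$,
\begin{equation}\label{eq:sub}
W_p^p\Big(\sum_i c_i\mu_i,\sum_i c_i\nu_i\Big)\leq\sum_i c_i\,W_p^p(\mu_i,\nu_i).
\end{equation}
If $\mu$ and $\nu$ have mass $m$ and are carried by a common set of diameter $D$,
then
\begin{equation}\label{eq:diam}
W_p^p(\mu,\nu)\leq mD^p.
\end{equation}

\subsection{Hyperuniformity}

A stationary point process is hyperuniform if the variance of the number of points
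in a large ball is negligible compared with the volume of the ball; see the survey
\cite{Lac}. For $d=p=2$ and $g$ tending to zero, the first hypothesis below is a
quantitative form of this property, with squares as windows. No stationarity is
assumed.

\section{Results}\label{sec:results}

The following statement is \cite[Theorem 4]{BDG} with an explicit constant. Its
case $d=2$ is \cite[Theorem 2]{BDG}.

\begin{theorem}\label{thm:main}
Let $d\geq1$ be an integer, let $p,N\geq1$ be real numbers, and let $\mu_N$ be a
random measure on $Q_N$. Assume the following.
\begin{enumerate}
\item\label{hyp:moment} For some monotone function $g:[1,N]\to(0,\infty)$, every
cube $C\subset Q_N$ with $|C|\geq1$ satisfies
\[
\big\|\mu_N(C)-\E[\mu_N(C)]\big\|_p\leq|C|^{(d-1)/d}\,g(|C|).
\]
\item\label{hyp:density} For some $0<a\leq1\leq A$, every cube $C\subset Q_N$
satisfies $a|C|\leq\E[\mu_N(C)]\leq A|C|$. In other words,
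$a\lambda\leq\E[\mu_N]\leq A\lambda$.
\end{enumerate}
Put $M_N=\mu_N(Q_N)$ and $\overline\mu_N=\frac{M_N}{\E[M_N]}\E[\mu_N]$. Then
\[
\E\big[W_p^p(\mu_N,\overline\mu_N)\big]\leq(9dp)^p\,a^{1-2p}A^p\,N
\Big(1+g(1)+g(N)+\int_1^N g(y)\frac{\mathrm dy}{y}\Big)^p .
\]
\end{theorem}

In particular, if $g(y)=\gamma y^{-\theta}$ with $\gamma,\theta>0$, the expected
cost is at most a constant times $N$. This is the form in which \cite{BDG} apply
the theorem to the Ginibre ensemble and to other hyperuniform processes.

\begin{remark}
The proof uses Hypothesis \ref{hyp:moment} only for the dyadic subcubes of $Q_N$.
Monotonicity of $g$ serves only to replace the sum in \eqref{eq:final} by an
integral.
\end{remark}

\section{Related results and comments}\label{sec:comments}

The proof shares its multiscale outline with \cite{AKT,Pro,BDG}. The wall-moving
map of Lemma \ref{lem:wall} is due to \cite{AKT}. One-dimensional transport plans
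are also used in \cite{GT}, as an alternative to the PDE estimate when the
reference measure is uniform.

The absorption argument behind Lemma \ref{lem:background} appears, with
$\varepsilon=1/2$, at the start of the proof of \cite[Lemma 3.4]{GT}, where it is
credited to Goldman, Huesmann and Otto. There it prepares the use of the
Benamou--Brenier formula. What we add is to take $\varepsilon$ small enough for the
whole background to be exchanged for a constant one, and to do so once for all
scales. This is what lets the construction of \cite{AKT} handle a non-uniform mean.

Lemma \ref{lem:background} takes the place of the comparison between $W_p$ and a
negative Sobolev norm, due to Peyre \cite{Pey} for $p=2$ and to Ledoux \cite{Led}
for general $p$, in which the same factor $p$ appears. The closest deterministic
estimate to our inequality \eqref{eq:good} is the wavelet bound of Niles-Weed and
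Berthet \cite[Proposition 1]{NB}, taken with the Haar basis. They prove it by
constructing a vector field and applying the Benamou--Brenier formula. Recently,
Garc\'ia Arias \cite{GA} transferred Theorem \ref{thm:main} to compact manifolds.
That work takes the Euclidean theorem as an input, and derives its analogue of
\cite[Lemma 3.4]{GT} from the Sobolev comparison and the Poincar\'e inequality.

For stationary point processes, Lachi\`eze-Rey and Yogeshwaran \cite{LY} and
Huesmann and Lebl\'e \cite{HL} obtain transport bounds by other methods. When
$d=p=2$, the condition in \cite{HL} amounts to the integrability of $g(y)^2/y$
rather than $g(y)/y$, with disks as windows. Like \cite{BDG}, we do not reach this
refinement.

\section{Proofs}\label{sec:proofs}

\subsection{Two deterministic lemmas}

\begin{lemma}[Changing the background]\label{lem:background}
Let $\mu,\nu,\mu',\nu'$ be measures on $Q_N$ with $\mu(Q_N)=\nu(Q_N)$ and
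$\mu-\nu=\mu'-\nu'$. If $\nu\geq\varepsilon\nu'$ for some $\varepsilon\in(0,1]$,
then
\[
W_p(\mu,\nu)\leq p\,\varepsilon^{1/p-1}\,W_p(\mu',\nu').
\]
\end{lemma}

\begin{proof}
Consider the measure
\[
\kappa=(1-\varepsilon)\nu+\varepsilon\mu=(\nu-\varepsilon\nu')+\varepsilon\mu'.
\]
By \eqref{eq:sub}, the first expression gives
$W_p^p(\mu,\kappa)\leq(1-\varepsilon)W_p^p(\mu,\nu)$ and the second gives
$W_p^p(\kappa,\nu)\leq\varepsilon W_p^p(\mu',\nu')$. Since
$(1-\varepsilon)^{1/p}\leq1-\varepsilon/p$, the triangle inequality yields
\[
W_p(\mu,\nu)\leq(1-\varepsilon/p)\,W_p(\mu,\nu)+\varepsilon^{1/p}\,W_p(\mu',\nu').
\]
All terms are finite by \eqref{eq:diam}, and the lemma follows by rearranging.
\end{proof}

\begin{lemma}[Moving a wall]\label{lem:wall}
Cut a box $B$ into two halves $B',B''$ by bisecting a side of length $2\ell$. For
$m',m''>0$ and $m=m'+m''$,
\[
W_p^p\big(m\,u_B,\;m'u_{B'}+m''u_{B''}\big)\leq m^{1-p}\,\ell^p\,|m'-m''|^p .
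\]
\end{lemma}

\begin{proof}
Choose coordinates in which $B=[0,2\ell]\times R$ and $B'=[0,\ell]\times R$. With
$s=2\ell m'/m$, the measure $m\,u_B$ gives mass $m'$ to $[0,s]\times R$. Act on the
first coordinate by the increasing map which sends $[0,s]$ affinely onto $[0,\ell]$
and $[s,2\ell]$ affinely onto $[\ell,2\ell]$. This carries $m\,u_B$ to
$m'u_{B'}+m''u_{B''}$, and no point moves by more than
$|s-\ell|=\ell|m'-m''|/m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We bound the distance for each realization in Steps 1 and 2, and take moments in
Step 3. Set
\[
\rho=\E[\mu_N],\qquad t=\frac{M_N}{\E[M_N]},\qquad\sigma=\mu_N-t\rho,\qquad
W=W_p(\mu_N,t\rho).
\]
Thus $\overline\mu_N=t\rho$, $\E[t]=1$, and the signed measure $\sigma$ has total
mass zero.

Let $K=\lfloor\log_2L\rfloor$ and $\mathcal B_0=\{Q_N\}$. For $1\leq k\leq dK$,
obtain $\mathcal B_k$ by cutting each box $B\in\mathcal B_{k-1}$ into two halves
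$B',B''$, using the $d$ coordinate directions in cyclic order. The side bisected
at stage $k$ has length $2\ell_k$, where $\ell_k=2^{-\lceil k/d\rceil}L\geq1$, and
both $B'$ and $B''$ are tiled by cubes of side $\ell_k$. The boxes of
$\mathcal B_{dK}$ are cubes of side less than $2$. Since $\rho\leq A\lambda$, the
faces of all these boxes and cubes almost surely carry no mass, and we ignore
them. Define, for $B\in\mathcal B_{k-1}$,
\[
\delta_B=\ell_k\,\frac{|\sigma(B')-\sigma(B'')|}{|B|},\qquad\text{and}\qquad
S_k=\Big(\sum_{B\in\mathcal B_{k-1}}|B|\,\delta_B^p\Big)^{1/p}.
\]

\step{Step 1 -- Reduction to a constant background:}
If $t<1/2$, then $M_N\leq AN$ and $1\leq2|t-1|$, so \eqref{eq:diam} gives
\begin{equation}\label{eq:small}
W\leq2\sqrt d\,L\,(AN)^{1/p}\,|t-1|.
\end{equation}
Assume until the end of Step 2 that $t\geq1/2$, and put
\[
\eta=\sigma+2tA\lambda=\mu_N+t(2A\lambda-\rho)\geq\frac A2\,\lambda .
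\]
The pairs $(\mu_N,t\rho)$ and $(\eta,2tA\lambda)$ have the same difference, and
$t\rho\geq\frac{a}{2A}\cdot2tA\lambda$. Lemma \ref{lem:background} therefore gives
\begin{equation}\label{eq:reduction}
W\leq p\,(2A/a)^{1-1/p}\,W_p(\eta,2tA\lambda).
\end{equation}

\step{Step 2 -- Moving the walls:}
Let $\eta_k=\sum_{B\in\mathcal B_k}\eta(B)u_B$, so that $\eta_0=2tA\lambda$. For
$B\in\mathcal B_{k-1}$ we have $\eta(B')-\eta(B'')=\sigma(B')-\sigma(B'')$ and
$\eta(B)\geq A|B|/2$. By \eqref{eq:sub} and Lemma \ref{lem:wall},
\[
W_p^p(\eta_{k-1},\eta_k)\leq\sum_{B\in\mathcal B_{k-1}}
\eta(B)^{1-p}\big(|B|\,\delta_B\big)^p\leq(2/A)^{p-1}S_k^p .
\]
The measures $\eta_{dK}$ and $\eta$ give the same mass to each cube of
$\mathcal B_{dK}$, and their total mass is $2tAN$. Hence
$W_p(\eta_{dK},\eta)\leq2\sqrt d\,(2tAN)^{1/p}$ by \eqref{eq:sub} and
\eqref{eq:diam}. We add these distances and insert the result in
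\eqref{eq:reduction} to obtain
\begin{equation}\label{eq:good}
W\leq4p\,a^{1/p-1}\Big(\sqrt d\,A\,(tN)^{1/p}+\sum_{k=1}^{dK}S_k\Big).
\end{equation}

\step{Step 3 -- Taking moments:}
Hypothesis \ref{hyp:moment} for the cube $Q_N$, together with $\E[M_N]\geq aN$,
gives $\|t-1\|_p\leq g(N)/(aL)$. Since $\sigma=(\mu_N-\rho)-(t-1)\rho$, every cube
$C\subset Q_N$ of side $\ell_k$ then satisfies
\[
\|\sigma(C)\|_p\leq|C|\Big(\frac{g(\ell_k^d)}{\ell_k}+\frac{A\,g(N)}{aL}\Big).
\]
Summing over the cubes that tile $B'$ and $B''$, we get, for every
$B\in\mathcal B_{k-1}$,
\[
\|\delta_B\|_p\leq g(\ell_k^d)+\frac Aa\,\frac{\ell_k}{L}\,g(N).
\]
The volumes of these boxes add up to $N$, so $\|S_k\|_p$ is at most $N^{1/p}$ times
the same quantity. The sequence $(\ell_k)$ takes each of the values $2^{-j}L$,
$1\leq j\leq K$, exactly $d$ times. Therefore
\[
\sum_{k=1}^{dK}\|S_k\|_p\leq d\,\frac Aa\,N^{1/p}\,G,\qquad\text{where }\
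G=\sum_{j=0}^Kg(y_j),\quad y_j=2^{-dj}N .
\]
Almost surely, $W$ is at most the sum of the right-hand sides of \eqref{eq:small}
and \eqref{eq:good}. Using Minkowski's inequality, $\|t^{1/p}\|_p=1$, $g(N)\leq G$
and $a\leq1\leq A$, we find
\begin{align}
\|W\|_p&\leq2\sqrt d\,(AN)^{1/p}\,\frac{g(N)}a
+4p\,a^{1/p-1}N^{1/p}\Big(\sqrt d\,A+d\,\frac Aa\,G\Big)\notag\\
&\leq6dp\;a^{1/p-2}A\,N^{1/p}\,(1+G).\label{eq:final}
\end{align}
Finally, since $g$ is monotone, the integral of $g(y)/y$ over $[y_{j+1},y_j]$ is at
least $d\log2$ times the smaller of $g(y_j)$ and $g(y_{j+1})$. For $0\leq j<K$,
these smaller values account for all the terms of $G$ except the largest, which is
at most $g(1)+g(N)$. As $1/\log2<3/2$,
\[
G\leq g(1)+g(N)+\frac32\int_1^Ng(y)\frac{\mathrm dy}y .
\]
Inserting this in \eqref{eq:final} and raising to the power $p$ proves the theorem.
\qed

\end{document}
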